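# On Scaling in the Maps of a Kicked Duffing Oscillator under Long-Memory and Heavy-Tailed Modulation of Impulses

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider one-dimensional maps, such as those of a Duffing oscillator under randomly modulated impulses, near Feigenbaum and tricritical points. The noise has tail index $1<p\le2$ and memory exponent $H$. Apart from one borderline value of $H$, we prove that the renormalized random maps have a universal self-similar limit, with noise constant $\max(\mu_p,2^H\delta)$. For $1/f^\beta$ noise of finite variance the classical constants hold below a sharp threshold, which is $\beta\approx2.007$ in the Feigenbaum case and $\beta\approx1.357$ in the tricritical case.

## 1. Introduction

The transition to chaos through period doubling is self-similar [1]. Noise truncates the cascade, but self-similarity is restored if the noise amplitude is divided by a universal constant at each doubling [2, 3]. Kuznetsov and Sedova [4] illustrated this numerically for maps derived from a kicked Duffing oscillator, in two universality classes:

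| class | order $d$ of extremum | $\alpha$ | $\delta$ | noise constant $\mu_2$ |
|---|---|---|---|---|
| Feigenbaum | 2 | −2.502907… | 4.669201… | 6.619036… |
| tricritical | 4 | −1.690302… | 7.284686… | 8.243910… |

They saw the same scaling for binary, uniform and Gaussian noise, and took this as evidence of universality with respect to the kind of noise.

The rigorous theory begins with Vul, Sinai and Khanin [5]. Collet and Lesne [6] renormalized the time evolution of the noise as well, and pointed out that critical indices may depend on it. The result closest to ours is the central limit theorem of Díaz-Espinosa and de la Llave [7]. It concerns independent noise with more than two moments, at the critical parameter, with an amplitude so small that the response is linear. The constants in the table were enclosed rigorously in [8, 9]. Correlated noise has been studied formally and numerically [10, 11], as has periodic forcing [12].

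Here we prove the scaling law at the amplitude where the response is nonlinear, jointly with scaling on the parameter line or plane. We also find how far universality in the noise extends. For noise with tail index $p$ and memory exponent $H$, the noise constant is

$$\kappa=\max(\mu_p,\;2^H\delta),\tag{1}$$

where $\mu_p$ is defined in Section 2. This has three consequences.

* When $2^H\delta<\mu_p$, renormalization erases the memory entirely, even for nonstationary noise. Within this range no filter of the class considered can raise or lower the constant.
* Noise with spectrum $1/f^\beta$ has $p=2$ and $H=(\beta-1)/2$. The classical constant therefore holds below $\beta_c=1+2\log_2(\mu_2/\delta)$ and generically fails above it.
* Heavy tails change the constant, since $\mu_p>\mu_2$ for $p<2$.

To our knowledge, formula (1), the threshold and the nonlinear limit for such noise are new.

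## 2. Investigated system

Consider the oscillator

$$\ddot X+\Gamma\dot X+\omega_0^2X+\omega_1X^3=C\sum_j\delta(t-t_j),\qquad t_{j+1}-t_j=T_0+\varepsilon\xi_j/\omega_0 .$$

In [4] it is reduced approximately to the map $X_{j+1}=\lambda\cos(X_j+\varepsilon\xi_j)+\varphi$, and further to a cubic map with additive noise. In the variable $X_j+\varepsilon\xi_j$ the noise in the cosine map is also additive. We therefore study

$$x_{j+1}=f_a(x_j)+\varepsilon\xi_j,\qquad j\ge0,\tag{2}$$

where $f_a(x)$ is real-analytic in $x\in\mathbb R$ and in the parameters $a$.

**The noise.** Let $\eta_i$ be independent and identically distributed, with

$$\mathbb E e^{\mathrm iy\eta_i}=1-|y|^p+o(|y|^p)\quad(y\to0),\qquad 1<p\le2.\tag{3}$$

For $p=2$ this allows any centred law of variance 2. For $p<2$ it allows the symmetric stable law and other symmetric laws with the same power tails. Put

$$\xi_j=\sum_i c_{j-i}\eta_i .\tag{4}$$

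Here $c\ne0$, $c_i=0$ for $i<0$, and $\sum_{i\ge1}|c_i-V(i)|<\infty$. The function $V(x)$ is a finite linear combination of powers of $x$ with leading term $v_0x^{H-1/p}$, $v_0\neq0$. We also allow $V=0$, and then set $H=-\infty$.

The sum (4) runs over $i\ge0$. If $H<0$ it may instead run over $\mathbb Z$, which gives stationary noise. Examples include:

* white and exponentially correlated noise;
* timing jitter $\eta_j-\eta_{j-1}$;
* a random walk;
* $1/f^\beta$ noise, defined by $\sum c_iz^i=(1-z)^{-\beta/2}$.

**The fixed point.** Write $R(h_0,h_1)(x)=\alpha h_1(h_0(x/\alpha))$. We use the following known facts for $d=2,4$ [8, 9, 13, 14].

There is an analytic function $g$ of $x^d$ with $R(g,g)=g$, $g(0)=1$ and $g(1)=1/\alpha$. Its only critical point in $[-1,1]$ is a maximum of order $d$ at 0.

There is a bounded simply connected domain $\Omega\supset[-1,1]$, the preimage of a disc under $x\mapsto x^d$, such that the maps

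$$\psi_0(x)=x/\alpha,\qquad\psi_1(x)=g(x/\alpha)$$

send $\overline\Omega$ into $\Omega$. Let $\mathcal X$ be the space of functions analytic in $\Omega$, continuous on $\overline\Omega$ and real on the real axis, with the supremum norm. Then $g\in\mathcal X$. The partial derivatives of $R$ at $(g,g)$ are the compact operators

$$Ah=J_0\cdot h\circ\psi_0,\qquad Bh=J_1\cdot h\circ\psi_1,\qquad J_0=\alpha\, g'\circ\psi_1,\quad J_1=\alpha .$$

The eigenvalues of $S=A+B$ outside the closed unit disc are $\delta$, which is simple and dominant, and $\alpha,\dots,\alpha^{d-1}$. (The additional eigenvalue $\alpha^d$ in [8, 9] comes from letting the scale factor vary. With fixed $\alpha$ it is replaced by 1.) Put $\delta_1=\delta$ and, if $d=4$, $\delta_2=\alpha^2$. Fix corresponding eigenvectors $e_1,e_2$.

Differentiating $R(g,g)=g$ shows that $J_0(0)=\alpha^d$ and that $J_0$ has no zeros on $[-1,1]$. For $1\le p\le2$, define $\mu_p^{\,p}$ as the spectral radius on $C[-1,1]$ of

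$$L_ph=|J_0|^p\,h\circ\psi_0+|J_1|^p\,h\circ\psi_1 .$$

Operators of this form appear in [5, 7], and $L_2$ is the classical noise operator.

**The critical point.** We assume that $a=0$ is a Feigenbaum or tricritical point in the usual sense (see [14, 15]). This means that, with a suitable origin and unit for $x$, the compositions

$$F_k^a(x)=\alpha^kf_a^{2^k}(\alpha^{-k}x)$$

are defined on $\overline\Omega$ for $a=0$ and large $k$, and $F_k:=F_k^0\to g$ exponentially in $\mathcal X$.

The parameters $a=(a_1,\dots,a_q)$ are the scaling coordinates of the noiseless family, meaning that

$$\delta_i^{-k}\,\partial_{a_i}F_k^a\big|_{a=0}\to e_i .\tag{5}$$

The case $q=1$ is a one-parameter transition, and $q=2$ is the tricritical plane. One may also take $q=0$, and then (5) is empty.

We shall see that the derivative of $F_k$ with respect to a constant added to $f_0$ equals $\delta^k(\gamma e_1+o(1))$ for some number $\gamma$. The condition $\gamma\ne0$ says that this constant unfolds the critical point transversally. It holds for the quadratic family [14]. For the tricritical cubic map it agrees with the numerical scaling coordinates quoted in [4].

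Finally, let $\Psi_{k,b}$ be the random map that sends $\alpha^kx_{b2^k}$ to $\alpha^kx_{(b+1)2^k}$ under (2). Then

$$\Psi_{k+1,b}=R(\Psi_{k,2b},\Psi_{k,2b+1}).\tag{6}$$

**Theorem.** *Put $\nu=2^H\delta$ and $\kappa=\max(\mu_p,\nu)$. Suppose that either $\nu<\mu_p$, or $\nu>\mu_p$ and $\gamma\ne0$. There is $\sigma>0$, depending on $f_0$ and the noise, with the following property. For any $t\in\mathbb R^q$ and $s\ge0$, let $a$ and $\varepsilon$ depend on $n$ so that*

$$a_i=t_i\delta_i^{-n},\qquad \sigma\kappa^n\varepsilon\to s .$$

*Then $(\Psi_{n,b})_{b\ge0}$ converges in law, jointly in $b$ and in $C^1$ on compact subsets of $\mathbb R$, to a sequence of random maps $(\Phi_b^{t,s})_{b\ge0}$. Moreover:*

1. *If $\nu<\mu_p$, the maps $\Phi_b^{t,s}$ are independent and identically distributed, and their law depends only on $d,p,t,s$. If $\nu>\mu_p$, the law of the sequence depends only on $d,p,H,t,s$.*
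2. *The sequence $R(\Phi_{2b}^{t,s},\Phi_{2b+1}^{t,s})$ has the law of the limit with parameters $(\delta_it_i)$ and $\kappa s$.*
3. *As $s\to0$, the sequence $(\Phi_b^{0,s}-g)/s$ converges in law on $[-1,1]$ to a symmetric $p$-stable sequence that is not identically zero. For $p=2$ it is Gaussian.*

By the case $s=0$ and part 3, noise begins to act at level $n$ exactly at amplitudes of order $\kappa^{-n}$.

Composing the maps gives convergence of rescaled orbits over any fixed number of renormalized steps. It also gives convergence in $[-\infty,\infty)$ of $2^n$ times the corresponding finite-time Lyapunov exponents.

## 3. Linear response to noise and scaling

Write $\mu=\mu_p$. The constants $C$ and $\theta<1$ do not depend on the levels $k,l,n$, and may increase from line to line.

Fix a small closed ball $\mathcal B\subset\mathcal X$ about $g$. By Cauchy's estimates, $R$ has bounded first and second derivatives on $\mathcal B\times\mathcal B$. We may also assume that every map in $\mathcal B$ preserves a fixed compact interval $I\subset\Omega$ slightly larger than $[-1,1]$. Fix a large $k_0$ such that $F_k$ lies in the ball of half the radius for $k\ge k_0$.

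Let $A_k,B_k$ be the partial derivatives of $R$ at $(F_k,F_k)$, and let $S_k=A_k+B_k$. They differ from $A,B,S$ by $O(\theta^k)$.

For $0\le b<2^{n-k}$, let $P_b^{n,k}$ be the product of one factor $A_l$ or $B_l$ for each $l=k,\dots,n-1$, applied in that order. The factors are chosen by the binary digits of $b$, lowest first, with 0 for $A_l$. Let $P_b$ be the same product formed from $A$ and $B$.

Let $W_j^k$ be the derivative of $\Psi_{k,0}$ with respect to $\varepsilon\xi_j$, at $a=0$ and zero noise. By (6),

$$W^n_{b2^k+j}=P_b^{n,k}W_j^k,\qquad0\le j<2^k.\tag{7}$$

The linear response of $\Psi_{k,b}$ is $\varepsilon Z_{k,b}$, where

$$Z_{k,b}=\sum_{j=0}^{2^k-1}\xi_{b2^k+j}W_j^k=\sum_i\eta_i\,u^k_{i-b2^k}(c),\qquad u_i^k(c)=\sum_{j=0}^{2^k-1}c_{j-i}W_j^k .\tag{8}$$

### Products of operators

**Lemma 1.** *For binary words $w$ of length $n$,*

$$\sum_w\|P_w\|^p\le C\mu^{pn},\qquad\max_w\|P_w\|\le C(\theta\mu)^n .$$

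*There is a probability measure $\mathfrak m$ on $[-1,1]$ such that, for $\ell\in\mathcal X^*$ and $h\in\mathcal X$,*

$$\mu^{-pn}\sum_w|\ell(P_wh)|^p\to Q(\ell)\,|h|_*^p,\qquad |h|_*^p=\int|h|^p\,d\mathfrak m .\tag{9}$$

*The function $Q$ depends only on $d,p$, and it is positive on the evaluation $\ell_*(h)=h(0)$.*

*Proof.* The maps $\psi_0,\psi_1$ preserve $[-1,1]$ and uniformly contract the hyperbolic metric of $\Omega$. The weights $|J_i|^p$ are positive and Lipschitz on $[-1,1]$. The Ruelle–Perron–Frobenius theorem for contracting systems [16] gives $\mathfrak m$ and a continuous eigenfunction $e_*>0$ such that $\mu^{-pn}L_p^nh\to e_*\int h\,d\mathfrak m$ uniformly for every continuous $h$.

Write $P_wh=J_w\cdot h\circ\psi_w$. Since $\operatorname{diam}\psi_w(\overline\Omega)\le C\theta^{|w|}$, comparing factor by factor gives $\|P_w\|=\|J_w\|\le C|J_w(0)|$. The first bound follows from $\sum_w|J_w(0)|^p=L_p^n1(0)$.

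The two positive terms of $L_pe_*$ add up to $\mu^pe_*$. Hence each is at most $(\theta\mu)^pe_*$ for some $\theta<1$. Iterating gives the second bound.

To prove (9), split $P_w=P_vP_{w'}$ with $|v|=m$, and use

$$P_vh'=h'(\psi_v(0))J_v+O(\theta^m\|J_v\|\,\|h'\|).$$

Up to $O(\theta^m)$, the $p$-th root of the left side of (9) equals

$$\Big(\mu^{-pn}\sum_v|\ell(J_v)|^p\,(L_p^{n-m}|h|^p)(\psi_v(0))\Big)^{1/p}.$$

As $n\to\infty$ this tends to $Q_m(\ell)^{1/p}|h|_*$, where $Q_m(\ell)=\mu^{-pm}\sum_v|\ell(J_v)|^pe_*(\psi_v(0))$. Letting $m\to\infty$ proves (9) with $Q=\lim Q_m$. Finally, $Q(\ell_*)=e_*(0)$. ∎

Applying the second bound to $A^n$ gives $\mu_p>\alpha^d>\delta$. The two bounds together show that $\mu_p$ strictly decreases in $p$. The Cauchy–Schwarz inequality gives $\mu_1\le\sqrt2\,\mu_2$.

We repeatedly use an elementary perturbation estimate. Suppose $\|T^n\|\le C\tau^n$ for all $n$, and $\sum_k\|T_k-T\|\le e$. Expanding the product gives

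$$\|T_{n-1}\cdots T_k-T^{n-k}\|\le C\tau^{n-k}\big(\exp(Ce/\tau)-1\big).\tag{10}$$

The same expansion applies to families indexed by words, with the submultiplicative norms $(\sum_w\|\cdot\|^p)^{1/p}$ and $\max_w\|\cdot\|$. Hence both bounds of Lemma 1 hold for $P_b^{n,k}$, with $n-k$ in place of $n$, and

$$\Big(\sum_b\|P_b^{n,k}-P_b\|^p\Big)^{1/p}\le C\theta^k\mu^{n-k}.\tag{11}$$

Since $\delta^{-n}S^n$ converges to a projection onto $\mathbb Re_1$, estimate (10) also shows that $\delta^{-k}\sum_jW_j^k$ converges to a multiple $\gamma e_1$. This is the number $\gamma$ of Section 2.

### Slowly varying signals

The next proof uses the frequency-doubling recursion of Kuznetsov and Pikovsky [12].

**Lemma 2.** *There are an integer $N_0$ and a bounded linear map $\mathcal E:C^{N_0}[0,1]\to\mathcal X$, depending only on $d$, such that*

$$\delta^{-k}\sum_{j=0}^{2^k-1}\phi(j2^{-k})W_j^k$$

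*has norm at most $C\|\phi\|_{C^{N_0}}$ and converges to $\gamma\,\mathcal E\phi$.*

*Proof.* For $\phi(x)=e^{\mathrm i\omega x}$, the sum is obtained from $\sum_{j<2^{k_0}}e^{\mathrm i\omega j2^{-k}}W_j^{k_0}$ by applying

$$A_l+e^{\mathrm i\omega2^{l-k}}B_l,\qquad l=k_0,\dots,k-1.$$

Apart from the last $L$, these factors differ from $S_l$ by a total of $O(|\omega|2^{-L})$. Take $L=\lceil\log_2(1+|\omega|)\rceil$, apply (10), and bound each of the last $L$ factors by a constant. The normalized sum is then at most $C(1+|\omega|)^{N_0-2}$ for a suitable $N_0$.

Now fix $\omega$ and a large $L$, and let $k\to\infty$. Up to $o(1)+O(2^{-L})$, the normalized sum equals

$$\gamma\,\delta^{-L}(A+e^{\mathrm i\omega/2}B)\cdots(A+e^{\mathrm i\omega2^{-L}}B)e_1 .$$

Since $Se_1=\delta e_1$, these vectors have increments $O(2^{-L})$ in $L$, so they converge.

For general $\phi$, fix a bounded linear extension to compactly supported functions in $C^{N_0}(\mathbb R)$. The Fourier transform of the extension is $O(\|\phi\|_{C^{N_0}}(1+|\omega|)^{-N_0})$. Fourier inversion and dominated convergence finish the proof. ∎

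The convergence is uniform on compact sets of $\phi$. Taking $\phi=1$ gives $\mathcal E1=e_1$ when $\gamma\ne0$.

We now separate the time scales of the noise. Choose $\chi\in C_c^\infty(1/2,2)$ with $\sum_{l\ge0}\chi(2^{-l}x)=1$ for $x\ge1$. Write

$$c=c^\circ+\sum_{l\ge k_0}c^l,\qquad c_i^l=V(i)\chi(2^{-l}i)=2^{l(H-1/p)}\phi_l(2^{-l}i).$$

The sequence $c^\circ$ is summable, and the functions $\phi_l$ are bounded in every $C^N$. Put $\|u\|_p=(\sum_{i\in\mathbb Z}\|u_i\|^p)^{1/p}$.

**Lemma 3.** *For every summable sequence $c'$ on $\mathbb Z$, and for the pieces $c^l$,*

$$\|u^k(c')\|_p\le C\|c'\|_1\mu^k,\qquad
\|u^k(c^l)\|_p\le\begin{cases}C\nu^l\mu^{k-l},&l\le k,\\ C2^{lH}\delta^k,&l\ge k.\end{cases}\tag{12}$$

*For fixed $T$, for $k_0\le k\le n$, and for all times and blocks in $[0,T2^n)$,*

$$\mathbb E|\xi_j|\le C\kappa^n\delta^{-n},\qquad\mathbb E\|Z_{k,b}\|\le C\kappa^n\delta^{k-n}.\tag{13}$$

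*Proof.* The first bound in (12) follows from (7) and Minkowski's inequality.

For $l\ge k$, at most $3\cdot2^l$ of the vectors $u_i^k(c^l)$ are nonzero. By Lemma 2 each has norm at most $C2^{l(H-1/p)}\delta^k$, which gives the bound in this case.

For $l<k$, use $u_i^k=\sum_bP_b^{k,l}u^l_{i-b2^l}$. This sum has at most three nonzero terms, so

$$\|u^k(c^l)\|_p\le C\mu^{k-l}\|u^l(c^l)\|_p\le C\mu^{k-l}\nu^l.$$

For a scalar sum $Y=\sum y_i\eta_i$, condition (3) gives $|1-\mathbb Ee^{\mathrm izY}|\le C|z|^p\sum|y_i|^p$. Since $p>1$,

$$\mathbb E|Y|=\frac1\pi\int_{\mathbb R}\frac{1-\operatorname{Re}\mathbb Ee^{\mathrm izY}}{z^2}\,dz\le C\|y\|_p .$$

Apply this to the real and imaginary parts of $Z_{k-1,b}(x)$ for each $x\in\Omega$. The mean value inequality gives the same bound for the expected supremum over a compact subset of $\Omega$. This controls the full norm of

$$Z_{k,b}=A_{k-1}Z_{k-1,2b}+B_{k-1}Z_{k-1,2b+1}.\tag{14}$$

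By (12) and $\nu\ne\mu$, the sequence $c^\circ$ and the scales $l<k$ contribute at most $C\kappa^k\le C\kappa^n\delta^{k-n}$. The remaining scales contribute $C\delta^k\sum_l2^{lH}$. If $H<0$, the last sum is bounded. If $H\ge0$, only scales $l\le n+C$ act before time $T2^n$, and the sum is at most $C(n+2^{nH})\le C(\kappa/\delta)^n$.

In the same way, $\mathbb E|\xi_j|\le C(1+\sum_l2^{lH})\le C(\kappa/\delta)^n$. This also covers $Z_{k_0,b}$, which is a fixed finite combination of noise values. ∎

### The limit of the linear response

**Lemma 4.** *Under the hypotheses of the theorem, there is $\sigma>0$ such that $\kappa^{-k}(Z_{k,b})_{b\ge0}$ converges in law in $\mathcal X^{\mathbb N}$ to $\sigma(\zeta_b)_{b\ge0}$. The sequence $\zeta$ is symmetric $p$-stable and is not identically zero.*

*If $\nu<\mu$, the $\zeta_b$ are independent and $\mathbb Ee^{\mathrm i\ell(\zeta_b)}=e^{-Q(\ell)}$. If $\nu>\mu$, the law of $\zeta$ depends only on $d,p,H$.*

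*Proof.* Tightness follows from (13) and (14), because $A_k,B_k$ converge in norm to compact operators.

Take $\ell_0,\dots,\ell_{T-1}\in\mathcal X^*$, and write $\kappa^{-k}\sum_b\ell_b(Z_{k,b})=\sum_iy_i\eta_i$. If $\max|y_i|\to0$ and $\sum|y_i|^p$ converges, then by (3) the characteristic function at 1 tends to $\exp(-\lim\sum|y_i|^p)$. So it suffices to study these coefficients.

*Step 1: convergence for $\nu<\mu$.* First let $c'$ be supported in $[-K,K]$. For $K\le i<2^k-K$ we have $u^n_{b2^k+i}(c')=P_b^{n,k}u_i^k(c')$. There are at most $4K$ other nonzero vectors $u_i^k(c')$, and each is $O((\theta\mu)^k)$. With (11), this gives

$$\|\ell(u^n(c'))\|_p=\Big(\sum_i\sum_b|\ell(P_bu_i^k(c'))|^p\Big)^{1/p}+O(\theta^k\mu^n).$$

Let $n\to\infty$ using (9), and then let $k\to\infty$. We obtain

$$\mu^{-n}\|\ell(u^n(c'))\|_p\to\sigma(c')\,Q(\ell)^{1/p},\qquad
\sigma(c')=\lim_k\mu^{-k}\Big(\sum_i|u_i^k(c')|_*^p\Big)^{1/p}.\tag{15}$$

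Different blocks share only a bounded number of the $\eta_i$, and every coefficient is $o(\mu^k)$. Hence $\sum|y_i|^p\to\sigma(c')^p\sum_bQ(\ell_b)$, whether the sum (4) runs over $i\ge0$ or over $\mathbb Z$.

By (12), these conclusions extend to all $c'\in\ell^1(\mathbb Z)$. On that space $\sigma(\cdot)$ is a bounded, shift-invariant seminorm, so

$$\sigma(e*c')\le\|e\|_1\,\sigma(c').\tag{16}$$

For the given filter, put $c^{\le L}=c^\circ+\sum_{l\le L}c^l$. By (12), the scales $l>L$ change $(y_i)$ by $O((\nu/\mu)^L)$ in $\ell^p$, uniformly in $k\ge L$. Here we again use that only scales $l\le k+C$ act when $H\ge0$. The stated convergence follows, with $\sigma=\lim_L\sigma(c^{\le L})$.

*Step 2: positivity of $\sigma$ for $\nu<\mu$.* Suppose $\sigma=0$. Let $\Delta$ be the difference operator. For large $N$, we have $\Delta^Nc^{\le L}\to\Delta^Nc$ in $\ell^1$, so (16) gives $\sigma(\Delta^Nc)=0$. Also $\Delta^Nc\ne0$, because $c$ is one-sided and nonzero.

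By Wiener's local division lemma there is $e\in\ell^1(\mathbb Z)$ such that the Fourier series of $c'=e*\Delta^Nc$ is a nonzero smooth function. We can take this function real and even, so that $e$ and $c'$ are real. Then $c'$ decays faster than any power, and $\sigma(c')=0$.

The operators $\alpha^{-dn}A^n$ converge in norm to $h\mapsto h(0)\Theta$, where

$$\Theta(x)=\prod_{m\ge0}\alpha^{-d}J_0(\alpha^{-m}x)$$

has no zeros on $[-1,1]$. Above level $\max(k_0,\log_2(1+j))$, the vector $W_j^l$ is built from factors $A_k$ only, and $W^l_{2^l-j}$ from factors $B_k$ only. Since $\|B_k\|=|\alpha|$, estimate (10) gives numbers $w_j$ with

$$\alpha^{-dl}W_j^l\to w_j\Theta,\qquad
\|W_j^l\|\le C(1+j)^C\alpha^{dl},\qquad
\|W^l_{2^l-j}\|\le Cj^C|\alpha|^l .$$

The sequence $(w_j)$ is not zero. Indeed, for $j=2^{k_0}-1$ the function $W_j^{k_0}$ is the constant $\alpha^{k_0}$. Evaluating at 0 shows that $w_j$ is a nonzero multiple of $\prod_{k\ge k_0}\alpha^{1-d}F_k'(F_k(0))$, whose factors are nonzero and tend to 1 exponentially.

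Fix $m\in\mathbb Z$, and put

$$U_l=\sum_{0\le j<2^l}c'_{m+j}W_j^l,\qquad U_l'=\sum_{1\le j\le2^l}c'_{m-j}W^l_{2^l-j}=O(|\alpha|^l).$$

For $0\le b<2^{n-l}$, with $P_{-1}^{n,l}=0$,

$$u^n_{b2^l-m}(c')=P_b^{n,l}U_l+P_{b-1}^{n,l}U_l'+\text{remainder}.$$

The $\ell^p$ norm of the remainder over $b$ is at most $C\mu^n\sum_{|j|\ge2^l}|c'_{m+j}|\le C\mu^{n-l}$.

Apply $\ell_*$, take the $\ell^p$ norm over $b$, divide by $\mu^{n-l}$, and let $n\to\infty$. The left side tends to zero by (15). By (9) and (11),

$$|U_l|_*\le C\big(\theta^l\|U_l\|+|\alpha|^l+1\big).$$

Divide by $\alpha^{dl}$ and let $l\to\infty$. Since $|\Theta|_*>0$,

$$\sum_{j\ge0}c'_{m+j}w_j=0\qquad\text{for every }m\in\mathbb Z .$$

Thus the distribution $\sum_{j\ge0}w_je^{-\mathrm ij\omega}$ vanishes on any arc where the Fourier series of $c'$ has no zeros. Its convolutions with narrow smooth bumps are smooth functions with one-sided Fourier series that vanish on an arc. They are identically zero, by boundary uniqueness for analytic functions in the disc. Hence all $w_j$ vanish, a contradiction.

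*Step 3: the case $\nu>\mu$.* Now $H>0$, and only indices $0\le i<T2^k$ occur. By (12), discarding $c^\circ$ and the scales $l\le k-L$ changes $(y_i)$ by $O((\mu/\nu)^L)$ in $\ell^p$.

The remaining filter has the form $2^{k(H-1/p)}\phi_{k,L}(2^{-k}i)$. As $k\to\infty$, the functions $\phi_{k,L}$ converge in $C^\infty$ on compact sets to

$$\phi^L(x)=x^{H-1/p}\sum_{m>-L}\chi(2^{-m}x),$$

extended by zero to $x\le0$. By Lemma 2, the coefficient of $\eta_i$ in the truncated $\nu^{-k}Z_{k,b}$ is, uniformly in $i$,

$$2^{-k/p}\big(\gamma v_0K_b^L(2^{-k}i)+o(1)\big),\qquad K_b^L(y)=\mathcal E\big[\phi^L(\,\cdot+b-y)\big].$$

Pass to the limit in the Riemann sums, and then let $L\to\infty$. This gives $\max|y_i|\to0$ and

$$\sum_i|y_i|^p\to|\gamma v_0|^p\lim_{L\to\infty}\int_0^T\Big|\sum_b\ell_b(K_b^L(y))\Big|^pdy .$$

The limit in $L$ exists by the truncation bound. We take $\sigma=|\gamma v_0|$.

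For $0\le y\le1$ and large $b$, we have $K_b^L(y)=b^{H-1/p}(e_1+O(1/b))$, independently of $L\ge1$. So $\zeta$ is not identically zero. ∎

## 4. One- and two-parameter transition to chaos and scaling

We now restore the parameters and the nonlinear terms. Let $\rho=\min_{i\le q}\delta_i$, with $\rho=\delta$ if $q=0$, and let $r=2.3$. The values in Section 1 give, in both classes,

$$\rho^2>\delta,\qquad r<\rho,\qquad2r<\delta,\qquad\mu_1\le\sqrt2\,\mu_2<r\delta .\tag{17}$$

The first lemma is the familiar noiseless scaling law, in the form we need.

**Lemma 5.** *Let $a_i=t_i\delta_i^{-n}$. There is $m_0$ such that $\|F_k^a-F_k\|\le C\rho^{k-n}$ for $k_0\le k\le n-m_0$. For each $m\ge m_0$, the maps $F^a_{n-m}$ converge as $n\to\infty$ to a map $G_m$ depending only on $d,t,m$.*

*Proof.* Let $D_k=F_k^a-F_k-\sum_ia_i\partial_{a_i}F_k$. By (5), the linear term is $O(\rho^{k-n})$. We have $D_{k_0}=O(\rho^{-2n})$. As long as $\|D_k\|\le\rho^{k-n}$,

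$$D_{k+1}=S_kD_k+O(\rho^{2(k-n)}).$$

By (10) and $\rho^2>\delta$, this gives $\|D_k\|\le C\rho^{2(k-n)}$. The induction therefore continues up to $k=n-m_0$ if $m_0$ is large.

In particular, as $n\to\infty$, the map $F^a_{n-M}$ differs from $g+\sum_it_i\delta_i^{-M}e_i$ by $O(\rho^{-2M})+o(1)$. The renormalizations of the latter map satisfy the same bounds. By (10), the difference after $M-m$ steps is $O(\delta^{M-m}\rho^{-2M})+o(1)$. Letting $n\to\infty$ and then $M\to\infty$ proves the second claim. ∎

The next lemma controls the random nonlinear terms using first moments only. Besides the true maps $\Psi_{k,b}$, it concerns comparison maps $\widehat\Psi_{k,b}$. These start at a level $k_1\ge k_0$ from

$$\widehat\Psi_{k_1,b}=F^a_{k_1}+\varepsilon Z_{k_1,b}$$

and continue by (6).

**Lemma 6.** *There are constants $K_0,C$, independent of $N,T',k_1$, with the following property. Let $0<K\le K_0$ and $u>0$. Suppose that for $k_0\le k\le N$, and all times and blocks in $[0,T'2^N)$,*

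$$|a|\le Kr^{-N},\quad\|F_k^a-F_k\|\le Kr^{k-N},\quad
\mathbb E|\varepsilon\xi_j|\le u\delta^{-N},\quad\mathbb E\|\varepsilon Z_{k,b}\|\le u\delta^{k-N}.$$

*Then there is an event $E$ with $\mathbb P(E^c)\le CT'u/K$ on which all these $\Psi_{k,b}$ and $\widehat\Psi_{k,b}$ lie in $\mathcal B$, and*

$$\mathbb E\big[\|\Psi_{k,b}-F_k^a-\varepsilon Z_{k,b}\|;E\big]\le CKu\,(r\delta)^{k-N},\tag{18}$$

$$\mathbb E\big[\|\Psi_{N,b}-\widehat\Psi_{N,b}\|;E\big]\le CKu\Big(\frac{\mu_1}{r\delta}\Big)^{N-k_1}.\tag{19}$$

*Proof.* Put $h_{k,b}=\Psi_{k,b}-F_k^a$. Let $E_{k_0-1}$ be the event that all $|\varepsilon\xi_j|\le Kr^{-N}$. Let $E_k$ be the part of $E_{k-1}$ on which all $\|h_{k,b}\|\le Kr^{k-N}$.

If $K_0$ is small, then on $E_k$ the maps of level $k$ lie in $\mathcal B$, and

$$h_{k+1,b}=A_kh_{k,2b}+B_kh_{k,2b+1}+O\big(Kr^{k-N}(\|h_{k,2b}\|+\|h_{k,2b+1}\|)\big).\tag{20}$$

Put $z_k=\max_b\mathbb E[\|h_{k,b}-\varepsilon Z_{k,b}\|;E_{k-1}]$. Taylor's formula for the first $2^{k_0}$ iterations gives $z_{k_0}\le CKu(r\delta)^{-N}$.

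Subtract $\varepsilon$ times (14) from (20), and iterate using $\sum_b\|P_b^{k,l}\|\le C\mu_1^{k-l}$:

$$z_k\le C\mu_1^{k-k_0}z_{k_0}+CK\sum_{l=k_0}^{k-1}\mu_1^{k-l}r^{l-N}\big(u\delta^{l-N}+z_l\big).$$

If $z_l\le u\delta^{l-N}$ for $l<k$, then $\mu_1<r\delta$ gives $z_k\le CKu(r\delta)^{k-N}$. For small $K_0$ this is at most $u\delta^{k-N}$, which closes the induction and proves (18).

There are $T'2^{N-k}$ blocks at level $k$. By Markov's inequality,

$$\mathbb P(E_{k-1}\setminus E_k)\le\frac{2T'u}{K}\Big(\frac{2r}{\delta}\Big)^{N-k},\qquad
\mathbb P(E_{k_0-1}^c)\le\frac{T'u}{K}\Big(\frac{2r}{\delta}\Big)^N.$$

By (17), the total is at most $CT'u/K$. The same argument applies to $\widehat\Psi$, starting with zero error at level $k_1$. Let $E$ be the intersection of the two final events.

On $E$, the differences $\Psi_{k,b}-\widehat\Psi_{k,b}$ also satisfy (20). Hence $d_k=\max_b\mathbb E[\|\Psi_{k,b}-\widehat\Psi_{k,b}\|;E]$ obeys

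$$d_k\le C\mu_1^{k-k_1}d_{k_1}+CK\sum_{l=k_1}^{k-1}\mu_1^{k-l}r^{l-N}d_l .$$

Gronwall's inequality gives $d_N\le C\mu_1^{N-k_1}d_{k_1}$. Together with (18) at level $k_1$, this proves (19). ∎

**Proof of the theorem.** Fix a number $T$ of blocks and an interval $[-x_*,x_*]$. Take $M>m$, with $m$ large enough that $|\alpha|^m\ge x_*$. By (13) and Lemma 5, for large $m$ Lemma 6 applies with

$$N=n-m,\quad k_1=n-M,\quad T'=T2^m,\quad K=K_0,\quad u=C\delta^{-m}.$$

The exceptional event has probability at most $C(2/\delta)^m$.

Let $\pi$ be the radial retraction of $\mathcal X$ onto $\mathcal B$. Define

$$Y_b^{n,M}(x)=\alpha^M\big(\pi\widehat\Psi_{k_1,(b+1)2^M-1}\circ\cdots\circ\pi\widehat\Psi_{k_1,b2^M}\big)(\alpha^{-M}x).$$

Maps in $\mathcal B$ preserve $I$. So $Y_b^{n,M}\in C^1[-x_*,x_*]$ is a continuous function of the maps $\widehat\Psi_{k_1,\cdot}$.

By Lemmas 4 and 5, those maps converge jointly in law to $(G_M+s\kappa^{-M}\zeta_b)_b$ as $n\to\infty$. Therefore $Y^{n,M}$ converges in law to a sequence $Y^M$ with the properties stated in part 1.

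On $E$ the retraction has no effect. There $\Psi_{n,b}$ and $Y_b^{n,M}$ are the same rescaled composition of $2^m$ maps of level $N$, taken from $\Psi$ and from $\widehat\Psi$ respectively. For fixed $m$, this composition is Lipschitz from $\mathcal B^{2^m}$ to $C^1[-x_*,x_*]$. By (19), for every $\tau>0$,

$$\limsup_{M\to\infty}\ \limsup_{n\to\infty}\ \mathbb P\Big(\max_{b<T}\|\Psi_{n,b}-Y_b^{n,M}\|_{C^1}>\tau\Big)\le C(2/\delta)^m .$$

The left side does not depend on $m$, so it is zero. The Prokhorov metric is complete. Hence the laws of $(\Psi_{n,b})_{b<T}$ and of $(Y_b^M)_{b<T}$ converge to a common limit. These limits are consistent in $T$ and $x_*$, which proves convergence and part 1.

For part 2, note that the parameters $(t,s)$ at level $n$ describe the same system as $((\delta_it_i),\kappa s)$ at level $n+1$. Composition is continuous in the local $C^1$ topology, so we may pass to the limit in (6).

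For part 3, apply Lemma 6 with $a=0$, $N=n$, $K=\sqrt s$ and $u=Cs$. Outside an event of probability $O(\sqrt s)$, the difference between $(\Psi_{n,b}-F_n)/s$ and $\varepsilon Z_{n,b}/s$ has expected norm $O(\sqrt s)$. Let $n\to\infty$ and then $s\to0$. By Lemma 4 the limit is $(\zeta_b)$. It is not identically zero on $[-1,1]$, since the $\zeta_b$ are analytic. ∎

## 5. Conclusion

The scaling observed in [4] holds as a nonlinear limit theorem, both along a Feigenbaum route and on the tricritical plane. Its universality with respect to the noise extends to every nonzero summable causal filter of finite-variance white noise, and to $1/f^\beta$ noise with $\beta<\beta_c$. Heavier tails and longer memory give the different constants (1).

The two classes respond differently to an impulse period that wanders as a random walk ($\beta=2$). At a Feigenbaum point $\sqrt2\,\delta=6.603\ldots$ is just below $6.619\ldots$, so the limit is that of white noise. At a tricritical point with $\gamma\ne0$ the constant becomes $\sqrt2\,\delta=10.302\ldots$ instead of $8.243\ldots$

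Like the scaling results of [4], the theorem concerns the one-dimensional maps, and it does not estimate the error of the reduction from the oscillator. It covers any fixed number of renormalized steps. Infinite-time averages and the borderline $2^H\delta=\mu_p$ are not treated.
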